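# A Sum Rule for Cosmic-String Radiation: Backgrounds and Tension Limits without a Spectral Template

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic and burst calculations of the cosmic-string gravitational-wave background both extrapolate high-frequency power laws to the fundamental mode and leave the total power $\Gamma$ free. We show that Nambu–Goto dynamics ties these inputs together. For loops with independent, identically distributed and isotropic left- and right-movers, the mean harmonic powers obey the exact sum rule $\sum_j\sqrt{P_j}/j=2\sqrt2\,\pi$. It implies $\Gamma\ge48$, and it fixes $\Gamma=63.05$, $49.8$ and $48$ for the cusp, kink and kink–kink power laws. Left–right correlations enter through one number $\rho$, which equals unity in the independent case. For any loop distribution, we derive a floor and a ceiling on the background that hold for every emission spectrum with given $\Gamma$ and $\rho$. For $\Gamma\le54\rho$, the floor for Models B, C-1 and C-2 in the LIGO–Virgo–KAGRA (LVK) band lies $7\%$ above the mean of the latest harmonic templates. Rescaling published limits then gives $G\mu\lesssim\{1.9,1.0,2.3\}\times10^{-15}$ for all such spectra, and an estimated $\{1.3,0.7,1.7\}\times10^{-15}$ with data through April 2025.

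---

*Introduction.—* Oscillating cosmic-string loops radiate in harmonics of their fundamental frequency [1]. Limits on the tension $G\mu$ therefore depend on the mean power $G\mu^2P_j$ in harmonic $j$, and on $\Gamma=\sum_jP_j$. At large $j$, cusps, kinks and kink–kink collisions give $P_j\propto j^{-q}$ with $q=4/3$, $5/3$ and $2$ [2–4].

Zhang *et al.* [5] recently wrote the harmonic and burst backgrounds as discrete and continuous averages of one kernel. They found that the harmonic version tightens three LVK limits by $21\%$–$31\%$. That difference comes from the lowest harmonics, where the power laws have not been derived. As they note, the burst waveform determines neither these harmonics nor $\Gamma$. They marginalize over the cusp and kink numbers $\{N_c,N_k\}$, and show that scanning $N_k$ moves the Model A limit by about two orders of magnitude. Simulations give $\Gamma\approx50$ and numerical spectra for particular loop samples [6–8], but no analytic relation between the two.

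Here we derive such a relation and use it to remove the template from the calculation. We build on the left–right factorization of the radiation amplitude [9,10] and on the light-cone mass-shell condition of the string [11]. The closest earlier works are those of Allen, Casper and Ottewill [12], who used Parseval's identity to minimize $\Gamma$ in a special class of loops, and of Bohé [13], who averaged over independent movers for loops with many kinks. To our knowledge, the sum rule and the resulting bounds on the background are new. Complete derivations are in the Supplemental Material.

*Sum rule for the harmonic powers.—* We treat Nambu–Goto loops in their rest frame, in linearized gravity. For each emission direction, the two movers of a loop define nonnegative weights $x_j$ and $y_j$, with $j=\pm1,\pm2,\ldots$ and the sign labeling helicity. In terms of these weights,

$$
P_j=16\pi^2j^2\,\langle x_jy_j+x_{-j}y_{-j}\rangle,\qquad \sum_{j\ne0}x_j=\sum_{j\ne0}y_j=1, \tag{1}
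$$

where $\langle\cdot\rangle$ averages over directions and loops. Equation (1) holds at every harmonic and for every loop shape. With no statistical assumption, it gives

$$
\sum_{j\ge1}\frac{P_j}{j^2}\le16\pi^2 . \tag{2}
$$

Now let the two movers be independent, with a common distribution invariant under rotations and reflections. Then $P_j=8\pi^2j^2\alpha_j^2$, where $\alpha_j=\langle x_j+x_{-j}\rangle$ sums to one over $j\ge1$. Hence

$$
\boxed{\;\sum_{j=1}^\infty\frac{\sqrt{P_j}}{j}=2\sqrt2\,\pi\;} \tag{3}
$$

whatever the distribution of mover shapes.

To include correlated movers, we define for any population

$$
\rho\equiv\frac1{8\pi^2}\Big(\sum_{j\ge1}\frac{\sqrt{P_j}}{j}\Big)^2 . \tag{4}
$$

Besides $\rho=1$ in the case above, we prove three lower bounds:

1. $\rho\ge1$ if the movers are independent and identically distributed once some label, such as the loop's age, is fixed. Isotropy is not needed.
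2. $\rho\ge\eta$ if a fraction $\eta$ of the loops is of this kind.
3. $\sqrt\rho\ge\langle\sum_{j\ne0}\sqrt{x_jy_j}\rangle$ for every population.

The Cauchy–Schwarz inequality applied to Eq. (4) gives

$$
\Gamma\ge\frac{8\pi^2\rho}{\zeta(2)}=48\rho . \tag{5}
$$

Moreover, the shape of the spectrum now determines its normalization. For $P_j\propto j^{-q}$,

$$
\frac\Gamma\rho=\frac{8\pi^2\zeta(q)}{\zeta(1+q/2)^2}=
\begin{cases}63.05,&\text{cusps},\\ 49.8,&\text{kinks},\\ 48,&\text{kink–kink},\end{cases} \tag{6}
$$

and every mixture of the three has $48\le\Gamma/\rho\le63.05$. At $\rho=1$ this range contains the simulated means, $51.43$ and $53.55$ in the radiation and matter eras [7], although no simulation input was used.

Independence is an idealization. Non-self-intersecting loops have correlated movers [14], and the loop of Ref. [12] with $\Gamma=39.0$ must have $\rho<0.82$. We therefore keep $\rho$ in what follows.

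An exactly solvable ensemble shows how the burst channels arise. Let each mover be a randomly oriented circle with probability $w$, and otherwise a randomly oriented segment traversed back and forth. Then for all $j\ge1$,

$$
P_j=32\pi^2\left[w\,J'_{2j}(2j)+(1-w)\frac{\operatorname{Cin}(2\pi j)}{\pi^2j}\right]^2, \tag{7}
$$

where $\operatorname{Cin}(z)=\int_0^z dt\,(1-\cos t)/t$. At large $j$, the three terms of the square scale as $j^{-4/3}$, $j^{-5/3}\ln j$ and $j^{-2}\ln^2j$. These are the cusp, kink and kink–kink spectra, here with their low harmonics and normalizations determined. Members of this family with fixed orientation were studied in Refs. [9,10,15,16].

*Background without a template.—* For a loop number density $n(l,t)$, the background is [5,7]

$$
\Omega(f)=C\sum_{j\ge1}P_j\,\mathcal K(f/j),\qquad
\mathcal K(f)=\frac2f\int dz\,\frac{n\big(2/[f(1+z)],t(z)\big)}{H(z)(1+z)^6}, \tag{8}
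$$

with $C=8\pi(G\mu)^2/(3H_0^2)$. Write $K_j=\mathcal K(f/j)$. Every emission spectrum satisfies

$$
\frac{8\pi^2\rho}{\sum_j[j^2(K_j+\lambda)]^{-1}}-\lambda\Gamma
\;\le\;\frac{\Omega(f)}{C}\;\le\;
\lambda'\Gamma-\frac{8\pi^2\rho}{\sum_j[j^2(\lambda'-K_j)]^{-1}} \tag{9}
$$

for all $\lambda>-\inf_jK_j$ and $\lambda'>\sup_jK_j$. The floor is attained by $P_j\propto[j(K_j+\lambda)]^{-2}$ and the ceiling by $P_j\propto[j(\lambda'-K_j)]^{-2}$. At the values of $\Gamma/\rho$ of these sequences, the bounds cannot be improved using only $\Gamma$ and $\rho$.

On a plateau of $\mathcal K$, both sides reduce to $C\Gamma\mathcal K$, the common value found in Ref. [5]. Equation (9) extends that template-independent statement to all frequencies, in any band and for any loop model.

On a rising branch $\mathcal K\propto f^\beta$, the emission spectrum enters through the moment

$$
M_\beta=\frac1\Gamma\sum_{j\ge1}P_j\,j^{-\beta}.
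$$

Taking $\lambda\to0$ in Eq. (9) gives the simple floor

$$
M_\beta\ge\frac{8\pi^2\rho}{\Gamma\,\zeta(2-\beta)}\qquad(0<\beta<1), \tag{10}
$$

which a positive $\lambda$ strengthens. Some condition on the movers is unavoidable. A loop with one mover traced $N$ times emits only at multiples of $N$, and so has $M_\beta\le N^{-\beta}$.

*Constraints.—* We first apply these results to the templates of Ref. [5]. For $N_c=1$, Eq. (2) requires $N_k\le54$. No population of Nambu–Goto loops can produce the harmonic templates in the rest of the scan, which extends to $N_k=100$.

For $\rho=1$, the sum rule reduces the $\{N_c,N_k\}$ plane to a curve. At $N_c=1$ it selects $N_k\simeq10.9$ and $\Gamma\simeq54.7$. The usual benchmark $\{1,9\}$ is close by, with $\rho\simeq0.89$.

The Model A plateau scales as $\sqrt{G\mu/\Gamma}$ [7], so a limit set on it is proportional to $\Gamma$. The scan of Ref. [5] covers $30\lesssim\Gamma\lesssim710$. Along the sum-rule curve, $\Gamma$ varies by a factor of at most $1.32$.

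We now drop the templates. Near the present limits, Models B, C-1 and C-2 [4,17] have $\Omega\propto G\mu\,M_\beta f^\beta$ in the LVK band. The slope is $\beta=0.41$ for C-1 and $\beta=0.60$ for C-2, and Model B is a sum of both terms. We consider two classes of spectra:

- $\Gamma/\rho\le54$, which covers both simulated values of $\Gamma$ when $\rho\ge1$.
- $\Gamma/\rho\le64$, which allows $\rho=0.85$ at $\Gamma=54$ and contains every harmonic template.

**Table I.** The moment $M_\beta$. The last two rows follow from Eq. (9).

| Emission spectrum | $\beta=0.41$ | $\beta=0.60$ |
|---|---|---|
| Burst, benchmark $\{1,9\}$ | $0.50$ | $0.41$ |
| Harmonic, mean over the prior of Ref. [5] | $0.607$ | $0.538$ |
| Any spectrum with $\Gamma/\rho\le54$ | $\ge0.654$ | $\ge0.578$ |
| Any spectrum with $\Gamma/\rho\le64$ | $\ge0.536$ | $\ge0.452$ |

The burst benchmark lies below both floors in Table I. Its underestimate of the rising branch is therefore not an artifact of the harmonic template. In the first class, even the weakest possible signal exceeds the mean harmonic template by $7\%$.

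Since the signal depends on the product $G\mu M_\beta$, the limits of Ref. [5] can be rescaled by the ratio of moments. The LVK Collaboration has also extended its isotropic search through April 2025 [18]. Its limits for slopes $0$ and $2/3$, which bracket ours, improve by a factor of $1.4$ on the earlier data with the updated frequency cuts, the data used in Ref. [5]. Table II shows both steps.

**Table II.** Approximate $95\%$ upper limits on $G\mu$, in units of $10^{-15}$. Paired entries refer to $\Gamma/\rho\le54$ and, in parentheses, $\Gamma/\rho\le64$.

| Model | Ref. [5], harmonic templates | Any spectrum, O1–O4a | Any spectrum, through April 2025 (estimate) |
|---|---|---|---|
| B | 2.0 | 1.9 (2.4) | 1.3 (1.7) |
| C-1 | 1.1 | 1.0 (1.2) | 0.7 (0.9) |
| C-2 | 2.5 | 2.3 (3.0) | 1.7 (2.1) |

The floors in Table I are rigorous. Table II rescales published posteriors and is not a new likelihood analysis. It inherits their two-digit rounding, and its last column assumes that the factor $1.4$ carries over to these spectra. We have not recomputed the pulsar-timing limits, for which Eq. (9) must be evaluated with the full kernel.

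*Conclusion.—* The low harmonics and the total power of cosmic-string loops are not independent inputs. For independent, isotropic movers, an exact sum rule gives $\Gamma\ge48$ and normalizes any assumed spectral shape. It also explains why the standard power laws go with $\Gamma$ near $50$. The background can then be bounded from both sides using two numbers, $\Gamma$ and $\rho$, in place of a cusp-and-kink model. We have not determined $\rho$ for simulated networks. It follows directly from any tabulated spectrum through Eq. (4), and its value would select the appropriate entries of Table II.

---

# Supplemental Material

## S-I. Radiation from a single loop

Set the invariant length to one. In its rest frame a loop is

$$
\mathbf X=\tfrac12[\mathbf a(t-\sigma)+\mathbf b(t+\sigma)],
$$

where $\mathbf a$ and $\mathbf b$ are Lipschitz with period one, and $|\mathbf a'|=|\mathbf b'|=1$ almost everywhere. Any number of cusps and kinks is allowed.

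Let the indices $1,2$ label orthonormal axes transverse to the emission direction $\mathbf k$. The standard expression for the power, in units of $G\mu^2$, is [Ref. [7], Eqs. (45)–(47)]

$$
\frac{dP_j}{d\Omega}=8\pi j^2\left(|I_1J_1-I_2J_2|^2+|I_1J_2+I_2J_1|^2\right), \tag{S-1}
$$

$$
\mathbf I=\int_0^1du\,\mathbf a'(u)\,e^{2\pi ijs(u)},\qquad s(u)=u-\mathbf k\cdot\mathbf a(u), \tag{S-2}
$$

with $\mathbf J$ built from $\mathbf b$ in the same way.

### A. Helicity weights

For every integer $j$, define

$$
x_j=\left|\int_0^1du\,(a_1'+ia_2')\,e^{2\pi ijs(u)}\right|^2, \tag{S-3}
$$

and likewise $y_j$ from $\mathbf b$. For $j\ge1$, complex conjugation gives $x_{\pm j}=|I_1\pm iI_2|^2$. We also have

$$
(I_1\pm iI_2)(J_1\pm iJ_2)=(I_1J_1-I_2J_2)\pm i(I_1J_2+I_2J_1).
$$

Adding the squared moduli for the two signs turns Eq. (S-1) into

$$
\frac{dP_j}{d\Omega}=4\pi j^2\,(x_jy_j+x_{-j}y_{-j}). \tag{S-4}
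$$

### B. Normalization

The set of $u$ with $\mathbf a'(u)=\mathbf k$ has positive measure for at most countably many $\mathbf k$. These directions do not affect angular integrals. For all other directions, $s'=1-\mathbf k\cdot\mathbf a'>0$ almost everywhere and $s(u+1)=s(u)+1$, so $s$ can be used as the integration variable.

Then $x_j$ is the squared modulus of a Fourier coefficient of the periodic function

$$
W(s)=\frac{a_1'+ia_2'}{1-\mathbf k\cdot\mathbf a'} .
$$

The mover closes, so $x_0=0$. Parseval's identity and $|\mathbf a'|=1$ give

$$
\sum_{j\ne0}x_j=\int_0^1|W|^2ds
=\int_0^1du\,\frac{1-(\mathbf k\cdot\mathbf a')^2}{1-\mathbf k\cdot\mathbf a'}
=\int_0^1du\,(1+\mathbf k\cdot\mathbf a')=1. \tag{S-5}
$$

This is the classical mass-shell condition in the light-cone gauge defined by $\mathbf k$ [11].

Integrating Eq. (S-4) over the sphere and averaging over loops proves Eq. (1). Since $y_j\le1$, we have $\sum_{j\ne0}x_jy_j\le1$, which proves Eq. (2).

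If $\mathbf a$ has period $1/N$, so does $W$. In that case $x_j$, and hence $P_j$, vanishes unless $N$ divides $j$.

## S-II. Ensemble averages

Let $\alpha_j=\langle x_j+x_{-j}\rangle$ for $j\ge1$. By Eq. (S-5), $\sum_{j\ge1}\alpha_j=1$.

### A. Independent isotropic movers

Rotational invariance makes the ensemble mean of $x_j$ independent of $\mathbf k$. The reflection $a_2\to-a_2$ leaves $s$ unchanged and exchanges $x_j$ with $x_{-j}$. Both means therefore equal $\alpha_j/2$, and the same is true of $y_{\pm j}$.

Independence gives $\langle x_{\pm j}y_{\pm j}\rangle=\alpha_j^2/4$, so

$$
P_j=8\pi^2j^2\alpha_j^2 . \tag{S-6}
$$

Taking the square root, dividing by $j$ and summing proves Eq. (3).

### B. Correlated movers

*Bound 1.* Let the movers be independent and identically distributed given a label $\Lambda$. Write $\bar x_j(\Lambda,\mathbf k)$ for the conditional mean of $x_j$, which is also that of $y_j$. Then

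$$
\langle x_jy_j\rangle=\langle\bar x_j^2\rangle\ge\langle x_j\rangle^2 .
$$

Using $A^2+B^2\ge(A+B)^2/2$ in Eq. (1), we find $P_j\ge8\pi^2j^2\alpha_j^2$. Hence $\rho\ge1$.

*Bound 2.* Powers are nonnegative. Each $P_j$ is therefore at least $\eta$ times the mean power of the subpopulation, and bound 1 gives $\rho\ge\eta$.

*Bound 3.* For any population, $\langle x_jy_j\rangle\ge\langle\sqrt{x_jy_j}\rangle^2$. The same elementary inequality gives

$$
\frac{\sqrt{P_j}}{j}\ge2\sqrt2\,\pi\,\big\langle\sqrt{x_jy_j}+\sqrt{x_{-j}y_{-j}}\big\rangle .
$$

Summing over $j\ge1$ proves the bound.

### C. Total power

Equation (5) is the inequality $(\sum_j\sqrt{P_j}/j)^2\le\zeta(2)\sum_jP_j$. With $p_j=P_j/\Gamma$, Eq. (4) reads

$$
\frac\Gamma\rho=\frac{8\pi^2}{S(p)^2},\qquad S(p)=\sum_{j\ge1}\frac{\sqrt{p_j}}{j}. \tag{S-7}
$$

For $p_j=j^{-q}/\zeta(q)$ this is Eq. (6), with $\zeta(4/3)=3.6009$, $\zeta(5/3)=2.1235$ and $\zeta(11/6)=1.8344$.

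The function $S$ is concave. On mixtures of the three power laws it is therefore smallest for one of the pure laws, namely the cusp law. This gives $\Gamma/\rho\le63.05$.

This upper bound applies only to such mixtures. Loops with much small-scale structure radiate mainly in high harmonics and can have large $\Gamma$ [13], consistently with Eq. (3).

## S-III. The solvable ensemble

### A. Circle

Because $\int_0^1s'e^{2\pi ijs}du=0$, we have $\mathbf k\cdot\mathbf I=\int_0^1e^{2\pi ijs}du$. Also,

$$
x_j+x_{-j}=2\left(|\mathbf I|^2-|\mathbf k\cdot\mathbf I|^2\right).
$$

Averaging over $\mathbf k$ gives, for any mover,

$$
\alpha_j=-2\int_0^1\!du\int_0^1\!d\tau\,[1-\mathbf a'(u)\cdot\mathbf a'(u+\tau)]\cos(2\pi j\tau)\,\frac{\sin(2\pi jR)}{2\pi jR}, \tag{S-8}
$$

where $R=|\mathbf a(u+\tau)-\mathbf a(u)|$.

For a circle, $R=\sin(\pi\tau)/\pi$ and the bracket equals $2\sin^2\pi\tau$. Bessel's integral then gives

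$$
\alpha_j^{\rm circ}=-\frac2{\pi j}\int_0^\pi d\phi\,\sin\phi\,\cos(2j\phi)\sin(2j\sin\phi)=\frac2jJ'_{2j}(2j). \tag{S-9}
$$

This is Schott's synchrotron spectrum at unit speed, up to normalization and a factor $j^2$.

### B. Segment

Let $\mathbf a'=\pm\mathbf e$, each for half a period. The variable $v=(1-\mathbf k\cdot\mathbf e)/2$ is uniform on $[0,1]$.

Up to a constant phase, $W=\sqrt{(1-v)/v}$ on an interval of length $v$, and $W=-\sqrt{v/(1-v)}$ elsewhere. Thus

$$
x_j=\frac{\sin^2(\pi jv)}{\pi^2j^2\,v(1-v)},\qquad
\alpha_j^{\rm seg}=2\int_0^1x_j\,dv=\frac{2\operatorname{Cin}(2\pi j)}{\pi^2j^2}. \tag{S-10}
$$

### C. Mixture and a check

Inserting $\alpha_j=w\alpha_j^{\rm circ}+(1-w)\alpha_j^{\rm seg}$ in Eq. (S-6) proves Eq. (7). Its asymptotic behavior follows from $J'_{2j}(2j)\sim0.2588\,j^{-2/3}$ and $\operatorname{Cin}(2\pi j)\sim\ln j$.

At $w=0$, the series in Eq. (7) sums to $\Gamma\simeq52.6$. This can be checked against the known power of a two-segment loop [10]. If $c$ is the cosine of the angle between the segments, that power is

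$$
\Gamma(c)=32\left[\frac1{1-c}\ln\frac2{1+c}+\frac1{1+c}\ln\frac2{1-c}\right].
$$

Its average over $c\in[-1,1]$ is $32\zeta(2)=16\pi^2/3=52.64$, in agreement with the series.

The infimum of $\Gamma$ over independent isotropic ensembles thus lies between $48$ and $52.64$. We have not determined it exactly.

## S-IV. Floor and ceiling on the background

Let the $K_j$ be bounded, take $\lambda>-\inf_jK_j$, and define

$$
Z_m(\lambda)=\sum_{j\ge1}j^{-2}(K_j+\lambda)^{-m}.
$$

The Cauchy–Schwarz inequality gives

$$
8\pi^2\rho=\left(\sum_j\frac{\sqrt{P_j(K_j+\lambda)}}{j\sqrt{K_j+\lambda}}\right)^2
\le Z_1(\lambda)\left(\sum_jP_jK_j+\lambda\Gamma\right). \tag{S-11}
$$

This is the floor in Eq. (9). Replacing $K_j$ by $-K_j$ gives the ceiling. For constant $K_j=\mathcal K$, the limits $\lambda\to-\mathcal K$ and $\lambda'\to\mathcal K$ make both bounds equal to $\Gamma\mathcal K$.

Equality in Eq. (S-11) holds when $P_j\propto[j(K_j+\lambda)]^{-2}$. This sequence has

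$$
\Gamma/\rho=8\pi^2Z_2/Z_1^2 .
$$

The ratio is continuous in $\lambda$ and tends to $48$ as $\lambda\to\infty$.

For $K_j=j^{-\beta}$, its limit as $\lambda\to0$ is $8\pi^2\zeta(2-2\beta)/\zeta(2-\beta)^2\simeq91$ at $\beta=0.41$, and is infinite at $\beta=0.60$. The optimized floor is therefore attained for both classes used in the Letter. Here optimality refers to nonnegative sequences with given $\Gamma$ and $\rho$. We do not claim that each extremal sequence is realized by loops.

For $K_j=j^{-\beta}$ the floor reads

$$
M_\beta\ge\frac{8\pi^2\rho}{\Gamma Z_1(\lambda)}-\lambda, \tag{S-12}
$$

and $\lambda\to0$ gives Eq. (10).

Any $\lambda>0$ gives a valid bound. The summand of $Z_1$ is convex in $j$, so its first eight terms plus the integral from $8.5$ to infinity bound $Z_1$ from above. Table I uses the following nearly optimal choices.

| $\beta$ | Largest $\Gamma/\rho$ | $\lambda$ | Upper bound on $Z_1$ | Floor on $M_\beta$ |
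|---|---|---|---|---|
| 0.41 | 54 | 0.20 | 1.711 | 0.654 |
| 0.60 | 54 | 0.40 | 1.495 | 0.578 |
| 0.41 | 64 | 0.05 | 2.102 | 0.536 |
| 0.60 | 64 | 0.15 | 2.049 | 0.452 |

## S-V. Templates and rescaled limits

### A. Harmonic templates

The parameters of Ref. [5] give the channel powers

$$
\Gamma_c=28.28N_c,\qquad\Gamma_k=1.884N_k,\qquad\Gamma_{kk}=0.04935N_k^2 .
$$

Their harmonic template is therefore

$$
P_j=7.853N_c\,j^{-4/3}+0.8871N_k\,j^{-5/3}+0.0300N_k^2\,j^{-2}. \tag{S-13}
$$

Equation (2) becomes

$$
9.01N_c+0.984N_k+0.03247N_k^2\le157.9 .
$$

For $N_c=1$, this fails at every integer $N_k\ge55$.

Again for $N_c=1$, the sum $\sum_j\sqrt{P_j}/j$ equals $8.36$ at $N_k=9$ and $8.91$ at $N_k=11$. It reaches $2\sqrt2\,\pi=8.886$ at $N_k\simeq10.9$.

### B. The kernel in the LVK band

At $25\,$Hz, the loops emitting in their fundamental mode have $l/t\sim10^{-19}$ today and $l/t\sim10^{-17}$ at matter–radiation equality. For $G\mu\sim10^{-15}$, these values lie well above the backreaction scale $\gamma_c$ and well below $\Gamma G\mu\sim10^{-13}$.

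In this range, the distributions of Models B, C-1 and C-2 in era $e$ reduce to [4,5,17]

$$
n(l,t)\simeq\frac{c_e}{\Gamma G\mu\;t^4\,(l/t)^{2-2\chi_e}},
$$

with constants $c_e$ and $\chi_e$. Substituting in Eq. (8) gives

$$
\Omega(f)\simeq\frac{8\pi G\mu}{3H_0^2}\sum_ec_e\,M_{\beta_e}\Big(\frac f2\Big)^{\beta_e}\int_e\frac{dz}{H\,t^{2+2\chi_e}(1+z)^{4+2\chi_e}},\qquad\beta_e=1-2\chi_e . \tag{S-14}
$$

Model C-1 is dominated by the matter era, with $\chi=0.295$. Model C-2 is dominated by the radiation era, with $\chi=0.20$. Model B contains both terms. The $\chi=0.45$ terms of the hybrid models are smaller by many orders of magnitude.

The power law ends at $l/t\sim\Gamma G\mu$. This changes Eq. (S-14) by a relative amount of order $[l/(\Gamma G\mu t)]^\beta$, which is about one percent.

### C. Moments and rescaling

For a single channel, the harmonic and burst prescriptions give

$$
M^{\rm H}_\beta=\frac{\zeta(q+\beta)}{\zeta(q)},\qquad
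M^{\rm B}_\beta=\frac{(q-1)\,\delta^{-\beta}}{q+\beta-1}. \tag{S-15}
$$

Here $\delta$ is the burst cutoff of Ref. [5], equal to $2/\sqrt3$ for cusps and kinks and to $1$ for kink–kink collisions.

| Channel | $M^{\rm H}_{0.41}$ | $M^{\rm B}_{0.41}$ | $M^{\rm H}_{0.60}$ | $M^{\rm B}_{0.60}$ |
|---|---|---|---|---|
| Cusp | 0.548 | 0.423 | 0.475 | 0.328 |
| Kink | 0.743 | 0.584 | 0.683 | 0.483 |
| Kink–kink | 0.838 | 0.709 | 0.794 | 0.625 |

These values test the rescaling $G\mu\propto1/M_\beta$. For the dominant cusp and kink channels, they predict that the harmonic limit is tighter than the burst limit by $21\%$–$23\%$ for C-1 and by $29\%$–$31\%$ for C-2, with Model B in between. The full Bayesian analysis of Ref. [5] finds $21\%$, $31\%$ and $25\%$, respectively.

We weight the harmonic moments by $\Gamma_s/\Gamma$ and average over the uniform priors $N_c\in[0,3]$ and $N_k\in[1,10]$. This gives $\overline M_{0.41}=0.607$ and $\overline M_{0.60}=0.538$. Using these means neglects terms of second order in the roughly $10\%$ spread of $M_\beta$ over the prior.

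Dividing the means by the floors gives the factors applied to the limits of Ref. [5]:

- For $\Gamma/\rho\le54$, the factor is $0.93$ for both slopes.
- For $\Gamma/\rho\le64$, it is $1.13$ at $\beta=0.41$ and $1.19$ at $\beta=0.60$.

For Model B we use the larger factor. The last column of Table II is divided further by the factor $1.4$ reported in Ref. [18].
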